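# A short proof that three layers percolate on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the vertices of a graph independent uniform ages, and keep those with at most two younger neighbours. Hermon proved that the kept set has an infinite component on every tree of minimum degree at least 3 whose degrees at depth $r$ are $O(a^r)$, with $a<\sqrt{4/3}$. We give a one-page proof using the pigeonhole principle, two terms of inclusion–exclusion, and induction. It retains the constant, covers Hermon's extension to vertices of degree 2, and bounds the percolation probability explicitly. We also give short proofs of his three companion theorems.

## 1. Introduction

Let $G$ be a countable, locally finite graph with degrees $d_v$. Give its vertices independent *ages* $X_v$, uniform on $[0,1]$. Let $T_k(G)$ be the subgraph induced by the vertices with at most $k-1$ younger neighbours. When $k$ is understood, we call these vertices *open*.

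### Previous results

Feige, Hermon and Reichman [2] showed that, with high probability, $T_2$ has components of size $O(\log n)$ on bounded-degree graphs with $n$ vertices, whereas $T_3$ has a giant component on certain cubic graphs. The main theorem for infinite trees is due to Hermon [4]. We use the numbering of the arXiv version of that paper.

**Theorem 1** ([4, Theorem 1]). *Let $T$ be a rooted tree of minimum degree at least 3. Suppose that every vertex at depth $r$ has degree at most $Ca^r$, where $C>0$ and $1\le a<\sqrt{4/3}$. Then $T_3(T)$ almost surely has an infinite component.*

To my knowledge, the proof in [4] is the only one in the literature. It groups the vertices of a path into consecutive pairs and computes exactly the probability of a favourable event for each pair. It obtains a gain of $4/3$ per pair by minimising a rational function of two variables. It then carries out a weighted second-moment calculation over all pairs of long paths, with five cases according to where the paths separate.

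### What is new

We keep Hermon's favourable event and replace both parts of its analysis.

1. The gain $4/3=1+1/3$ follows from the fact that, among three objects of two colours, two have the same colour. No exact formula or optimisation is needed.
2. The second-moment calculation is replaced by the recursion $q\mapsto\frac43q-6Dq^2$, which passes a lower bound on survival probabilities from the grandchildren of a vertex to the vertex. There are no weights, no pairs of long paths, and no special events at the ends of a path.

The argument allows vertices of degree 2 at the cost of one line, so we state it in that generality. Let $o$ be the root, $|v|$ the depth of $v$, and $b_v$ its number of children. Call $v$ *even* if $|v|$ is even. A *fork* is an even vertex with at least two grandchildren. For even $v$, let $f(v)$ be the number of forks among its strict ancestors, and put
$$D(v)=\max\{b_x: x=v\text{ or }x\text{ is a child of }v\}.$$

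**Theorem 2.** *Let $T$ be a locally finite rooted tree in which every vertex has a child. Suppose that $D(v)\le K\lambda^{f(v)}$ for every even $v$, where $1\le\lambda<4/3$. Then $o$ lies in an infinite component of $T_3(T)$ with probability at least*
$$\varepsilon=\frac{4/3-\lambda}{6K},$$
*and $T_3(T)$ almost surely has an infinite component.*

In the setting of Theorem 1 we have $f(v)=|v|/2$. So Theorem 1 follows by taking $K=Ca$ and $\lambda=a^2$.

Section 2 contains the whole proof. Sections 3–5 are supplements that reprove Theorems 4, 2 and 3 of [4]. No result of [2] or [4] is used anywhere.

## 2. Proof of Theorem 2

Let $v$ be an even vertex, $w$ a child of $v$, and $u$ a child of $w$. Define the disjoint sets
$$S=\{v\}\cup\{\text{children of }v\text{ other than }w\},\qquad S'=\{w\}\cup\{\text{children of }w\text{ other than }u\}.$$
Their sizes are $b_v$ and $b_w$. Let $A_u$ be the event that each of $v,w$ has at most one younger neighbour in $S\cup S'$.

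Each of $v,w$ has at most one neighbour outside $S\cup S'$, so both are open on $A_u$. Also, $A_u$ involves no age in the subtree rooted at $u$.

**Lemma 3.** *If $v$ is a fork, then $\mathbb P(A_u)\ge\dfrac{4}{3b_vb_w}$.*

*Proof.* Condition on the unordered set of ages in $S$ and the unordered set of ages in $S'$. The pair (rank of $v$ in $S$, rank of $w$ in $S'$), with rank 1 the youngest, is uniform on its $b_vb_w$ possible values.

The value $(1,1)$ always gives $A_u$. If the two youngest vertices of $S\cup S'$ both lie in $S$, then $(2,1)$ also gives $A_u$. If they both lie in $S'$, then $(1,2)$ does.

Since $v$ is a fork, $|S\cup S'|\ge3$. Among the three youngest vertices, some two lie in the same set. The age order is uniformly random, so the three pairs of positions are equally likely to have this property. Hence the two youngest lie in the same set with probability at least $1/3$, and $\mathbb P(A_u)\ge(1+\frac13)/(b_vb_w)$. ∎

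For even $v$, let $E_0(v)$ be the sure event, and define
$$E_{n+1}(v)=\bigcup_{u\text{ grandchild of }v}\big(A_u\cap E_n(u)\big),\qquad p_n(v)=\mathbb P(E_n(v)).$$
The event $E_n(v)$ depends only on ages in the subtree rooted at $v$. It implies that an open path with $2n$ vertices descends from $v$.

**Lemma 4.** *If $v$ is a fork and $p_n(u)\ge q>0$ for all its grandchildren $u$, then*
$$p_{n+1}(v)\ge\tfrac43q-6D(v)q^2.$$

*Proof.* Shrink $E_n(u)$ to an event $F_u=E_n(u)\cap\{X_u\le t_u\}$ of probability exactly $q$, and put $R_u=A_u\cap F_u$. By inclusion–exclusion,
$$p_{n+1}(v)\ge\sum_u\mathbb P(R_u)-\sum_{\{u,u'\}}\mathbb P(R_u\cap R_{u'}).$$
By independence and Lemma 3, the first sum is at least $\frac43q$.

Let $u\ne u'$ have parents $w,w'$. On $A_u\cap A_{u'}$, each vertex of $\{v,w,w'\}$ has at most one younger child outside $\{w,w',u,u'\}$. These conditions and the events $F_u,F_{u'}$ involve pairwise disjoint sets of ages. A given vertex is among the two youngest of $m$ vertices with probability at most $2/m$. Therefore
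$$\mathbb P(R_u\cap R_{u'})\le q^2\cdot\begin{cases}\dfrac2{b_v}\cdot\dfrac2{b_w-1},&w=w',\\[2ex]\dfrac2{b_v-1}\cdot\dfrac2{b_w}\cdot\dfrac2{b_{w'}},&w\ne w'.\end{cases}$$
There are $\binom{b_w}2$ pairs of the first kind for each $w$, and $b_wb_{w'}$ of the second kind for each $\{w,w'\}$. So the second sum is at most
$$q^2\Big(\sum_w\frac{2b_w}{b_v}+4b_v\Big)\le6D(v)q^2.\qquad∎$$

*Proof of Theorem 2.* We show by induction on $n$ that $p_n(v)\ge\varepsilon\lambda^{-f(v)}$ for every even $v$. This holds for $n=0$, because $K\ge D(o)\ge1$ gives $\varepsilon\le1$.

If $v$ has only one grandchild $u$, then $A_u$ is sure, $p_{n+1}(v)=p_n(u)$, and $f(u)=f(v)$. If $v$ is a fork, apply Lemma 4 with $q=\varepsilon\lambda^{-f(v)-1}$ to get
$$p_{n+1}(v)\ge q\big(\tfrac43-6K\varepsilon\big)=\lambda q=\varepsilon\lambda^{-f(v)}.$$
This completes the induction.

Thus, for every $n$, the open component of $o$ has at least $2n$ vertices with probability at least $\varepsilon$. It is therefore infinite with probability at least $\varepsilon$.

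Changing finitely many ages changes the status of finitely many vertices. By local finiteness, this does not affect the existence of an infinite component. Kolmogorov's zero–one law finishes the proof. ∎

### Two remarks on the hypothesis

**Hermon's general condition.** Corollary 2.6 of [4] treats leafless trees satisfying $d_x-1\le C\lambda^{q_x}d_o$ for all $x$, with $1\le\lambda<4/3$. Here $q_x$ counts the indices $1<i<\lfloor(|x|+1)/2\rfloor$ for which the ancestor of $x$ at depth $2i-2$ or $2i-1$ has degree greater than 2.

For each such $i$, the ancestor at depth $2i-2$ is a fork. Hence $q_x\le f(v)$ whenever $v$ is even and $x$ is $v$ or a child of $v$. Theorem 2 applies with $K=(C+1)d_o$. This recovers that corollary, including its lower bound $c/d_o$ on the percolation probability.

**A weaker growth condition.** In Lemma 4, let $N$ count the events $R_u$ that occur. We showed that $\mathbb EN\ge\frac43q$ and $\mathbb E[N(N-1)]\le12D(v)q^2$. Using Cauchy–Schwarz in place of inclusion–exclusion gives
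$$\frac1{p_{n+1}(v)}\le\frac{\mathbb E[N^2]}{(\mathbb EN)^2}\le\frac3{4q}+7D(v).$$
Iterating with $q=\min_u p_n(u)$ shows that the growth hypothesis in Theorem 1 can be weakened to $\sum_r(3/4)^{r/2}\max_{|v|=r}d_v<\infty$.

## 3. Random graphs

Lemma 3 also gives the giant component directly, through an exploration with positive drift in the style of Molloy and Reed [8].

**Theorem 5** ([4, Theorem 4]). *For each $\Delta\ge3$ there are $\alpha,c>0$ such that the following holds for all large $n$. Let $G$ be a uniform simple graph with prescribed degrees $d_1,\dots,d_n\in[3,\Delta]$ of even sum. With probability at least $1-e^{-cn}$, the graph $T_3(G)$ has a component with at least $\alpha n$ vertices.*

*Proof.* Use the configuration model: give vertex $i$ exactly $d_i$ half-edges and pair all half-edges uniformly. Conditioned on being simple, the result has the law of $G$. For large $n$, it is simple with probability at least a positive constant depending only on $\Delta$ [5, Theorem 1.1]. So it suffices to treat this model.

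Fix $k$ with $(4/3)^k\ge6\Delta$. Put $L=\Delta^{2k+1}$ and $m=\lfloor n/(2\Delta L^2)\rfloor$. We perform $m$ trials while maintaining a set of *active* unpaired half-edges, initially empty. A vertex is *touched* once one of its half-edges has been selected or paired. Each trial has three steps.

1. Select an active half-edge, or any unpaired half-edge if none is active. Pair it, reaching a vertex $x_0$.
2. Explore breadth-first from $x_0$ to depth $2k$, but leave one half-edge $h_w$ unpaired at each vertex $w$ of depth $2k-1$. Abort the trial as soon as a pairing in step 1 or 2 reaches an already touched vertex.
3. If the trial was not aborted, reveal the ages in the new tree. For each $w$ of depth $2k-1$, let $x_0,\dots,x_{2k-1}=w$ be the path to $w$, and imagine a child $x_{2k}$ at the end of $h_w$. Activate $h_w$ if $A_{x_2},A_{x_4},\dots,A_{x_{2k}}$ all occur.

These $k$ events use disjoint sets of fresh ages, and do not use the age of the imagined child. They make $x_0,\dots,x_{2k-1}$ open whatever happens later. By induction, after each trial the active half-edges belong to distinct vertices of a single open component.

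Given the tree in step 3, Lemma 3 shows that the expected number of activations is at least
$$\sum_w(4/3)^k\prod_{i=0}^{2k-1}\frac1{b_{x_i}}\ge\frac{(4/3)^k}{\Delta}\ge6.$$
Here $b_x=d_x-1$, and we used $\sum_w\prod_{i=0}^{2k-2}b_{x_i}^{-1}=1$.

A trial touches at most $L$ vertices and makes at most $L$ pairings. Throughout the process, touched vertices carry at most $\Delta Lm\le n/(2L)$ half-edges, while untouched vertices carry at least $n$. So, given the past, a trial aborts with probability at most $1/2$.

A trial consumes at most two active half-edges: the selected one, and one more if it aborts. The number of active half-edges therefore has increments in $[-2,L]$, with conditional mean at least $6/2-2=1$. By Azuma's inequality, after $m$ trials it is at least $m/2$, except with probability at most $\exp(-m/(8(L+2)^2))$. ∎

## 4. Two layers never percolate

**Theorem 6** ([4, Theorem 2]). *For every countable, locally finite graph $G$, almost surely all components of $T_2(G)$ are finite.*

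*Proof.* As in [2, 4], we consider paths with monotone ages. An infinite component contains a ray that is geodesic in that component, and hence induced in $G$. No vertex of this ray has two younger neighbours, so its ages either always decrease or eventually increase.

It thus suffices to rule out open induced rays with monotone ages starting at a fixed vertex $v_0$. Condition on $X_{v_0}=x\in(0,1)$.

*Decreasing rays.* Start at $v_0$. Reveal the ages of the current vertex's neighbours. If exactly one is younger, move to it; otherwise stop. A decreasing open ray would make this procedure run forever.

On arrival, the current vertex is the youngest one revealed so far. If it has age $t\le x$ and $m$ unrevealed neighbours, the probability of continuing is $mt(1-t)^{m-1}\le\max(x,\frac12)<1$. So the procedure stops almost surely.

*Increasing rays.* For an induced path $v_0,\dots,v_{n+1}$, let $N_i$ be the set of neighbours of $v_i$ that are neither in nor adjacent to $\{v_0,\dots,v_{i-1}\}$. Put $m_i=|N_i|$. The vertex $v_{i+1}$ is one of the $m_i$ elements of $N_i$. Hence the sum of $\prod_{i=1}^n m_i^{-1}$ over all such paths is at most $d_{v_0}$.

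The sets $S_i=(N_i\setminus\{v_{i+1}\})\cup\{v_i\}$, for $1\le i\le n$, are disjoint, omit $v_0$, and have sizes $m_i$. If the path is open and increasing, then $v_i$ is the youngest vertex of $S_i$. Since $mt(1-t)^{m-1}\le1$, the path is open and increasing with probability at most
$$\int_{x<t_1<\dots<t_n<1}\prod_{i=1}^n(1-t_i)^{m_i-1}\,dt\le\int_{x<t_1<\dots<t_n<1}\prod_{i=1}^n\frac1{m_it_i}\,dt=\frac{(\log(1/x))^n}{n!}\prod_{i=1}^n\frac1{m_i}.$$
The expected number of these open increasing paths is at most $d_{v_0}(\log(1/x))^n/n!$, which tends to zero. ∎

## 5. Four layers in high dimension

Call a path in $\mathbb Z^d$ *oriented* if its steps lie in $\{e_1,\dots,e_d\}$.

**Theorem 7** ([4, Theorems 3 and 4.1]). *For all large $d$, almost surely $T_4(\mathbb Z^d)$ contains an infinite oriented path in $\mathbb Z_+^d$.*

Like [4], we use Kesten's second-moment argument from [1]. The simplification lies in the correlation estimates.

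*Proof.* **One path.** Let $\gamma=(\gamma_0,\dots,\gamma_{2n+1})$ be an oriented path from $0$. For $1\le j\le n$, its *block* $j$ is $\{\gamma_{2j-1},\gamma_{2j}\}$. Let $A_j(\gamma)$ be the event that each vertex of this block has at most two younger neighbours outside $\{\gamma_{2j-2},\gamma_{2j+1}\}$. This event makes the block open. Write $A_I=\bigcap_{j\in I}A_j$ and $A=A_{\{1,\dots,n\}}$.

Argue as in Lemma 3. The two block vertices, each with its off-path neighbours, form disjoint sets of size $2d-1$. All four rank pairs in $\{1,2\}^2$ give $A_j$. One more, $(3,1)$ or $(1,3)$, does so when the three youngest vertices lie in the same set, which has probability $\frac14-o(1)$. With $s=0.98d$, we get for large $d$
$$\mathbb P(A_j(\gamma))\ge\big(\tfrac{17}{16}-o(1)\big)d^{-2}\ge s^{-2}.$$

Given the ages on $\gamma$, each $A_j$ is increasing in the remaining ages, and its conditional probability depends only on the ages in block $j$. Increasing events of independent variables are positively correlated (Harris [3]). Applying this conditionally and then averaging gives
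$$\mathbb P(A(\gamma))\ge\mathbb P(A_I(\gamma))\,s^{-2(n-|I|)}.\tag{1}$$

**Two paths.** For paths $\gamma,\gamma'$, put $z_i=\frac12\|\gamma_i-\gamma'_i\|_1$. This integer changes by at most 1 per step. Call $j$:

- *shared* if $z_i=0$ for $2j-2\le i\le2j+1$;
- *far* if $z_{2j-1},z_{2j}\ge3$;
- *near* otherwise.

Let $H$ and $F$ be the sets of shared and far indices, and let $g$ be the number of near indices. Each near $j$ has $z_i\in\{1,2\}$ for some $2j-2\le i\le2j+1$. Hence $g\le2\,\#\{i:z_i\in\{1,2\}\}$.

A far block of either path is at distance at least 3 from the other path. Indeed, $\|\gamma_i-\gamma'_l\|_1\le2$ forces $|i-l|\le2$, and so $z_i,z_l\le2$.

Let $x$ lie in a near block of either path. Call a neighbour of $x$ *private* if it is neither in nor adjacent to $(\gamma\cup\gamma')\setminus\{x\}$. At most nine other path vertices lie within distance 2 of $x$, and each excludes at most two neighbours. So the event $B_x$ that at most two private neighbours are younger than $x$ has probability at most $3/(2d-17)\le2/s$.

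The event $A(\gamma)\cap A(\gamma')$ implies $A_{F\cup H}(\gamma)$, $A_F(\gamma')$ and all the $B_x$. These events use pairwise disjoint sets of ages:

- the first two are separated by the distance bound for far blocks;
- a private neighbour of $x$ is used only by $B_x$;
- the event of a far or shared block uses no vertex of $\gamma\cup\gamma'$ outside that block.

The near blocks contain $4g-c$ distinct vertices, where $c$ is the number of vertices in them common to both paths. Dividing by (1) gives
$$\frac{\mathbb P(A(\gamma)\cap A(\gamma'))}{\mathbb P(A(\gamma))\,\mathbb P(A(\gamma'))}\le2^{4g}s^{c+2|H|}\le\prod_{i=0}^{2n+1}\phi(z_i),\tag{2}$$
where $\phi(0)=s$, $\phi(1)=\phi(2)=256$, and $\phi=1$ elsewhere.

**Averaging over paths.** Now let the two paths take independent uniform steps, from starting points with equal coordinate sums. From $z=r$, the next step increases $z$ with probability at least $1-(4r+1)/d$: it suffices to step in two distinct coordinates in which the positions agree. From $z=0$ and $z=1$, the next value is 0 with probabilities $1/d$ and $1/d^2$, respectively.

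We claim that from $z_0=3$, the probability of ever reaching 2 is $O(d^{-1/2})$. The first eight steps all increase $z$ with probability $1-O(1/d)$. Let $\pi_i$ be the largest point probability of an $i$-step oriented walk. For $i\ge9$,
$$\pi_i\le\pi_9\le9!\,d^{-9}\qquad\text{and}\qquad\pi_i=O(i^{-3}),$$
uniformly in $d\ge7$. For the second bound, split the coordinates into seven nearly equal classes. The class counts are seven independent Poisson variables, with point probabilities $O(i^{-1/2})$, conditioned on their sum being equal to its mean $i$. The conditioning event has probability of order $i^{-1/2}$.

Taking the geometric mean of the two bounds gives $\mathbb P(z_i=2)\le d^4\pi_i=O(d^{-1/2}i^{-3/2})$. Summing over $i\ge9$ proves the claim.

Let $M_r<\infty$ be the largest expectation of the product in (2) over starting points with $z_0=r$, and put $M=\max(M_1,M_2)$. Since $\phi\ge1$, the Markov property gives, uniformly in $n$,
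$$\begin{aligned}M_0&\le s(M_0/d+M),&M_1&\le256\,(M_2+5M/d+M_0/d^2),\\M_2&\le256\,(M_3+9M/d),&M_3&\le1+O(d^{-1/2})M.\end{aligned}$$
The first inequality gives $M_0\le49dM$. The others then give $M\le256^2+O(d^{-1/2})M$. So for large $d$ we have $M_0\le\beta$, with $\beta$ independent of $n$.

Finally, let $W$ be the average of $\mathbf 1_{A(\gamma)}/\mathbb P(A(\gamma))$ over the oriented paths $\gamma$ from $0$. Then $\mathbb EW=1$ and $\mathbb E[W^2]\le\beta$, so $\mathbb P(W>0)\ge1/\beta$ for every $n$. By König's lemma, an infinite open oriented path in $\mathbb Z_+^d$ exists with positive probability. The zero–one law completes the proof. ∎

## Credit for methods

The pairing of consecutive vertices, the associated favourable events and the constant $4/3$ are due to Hermon [4]. Estimating survival probabilities recursively is classical for branching processes; see Lyons [6] and Marchal [7] for the corresponding bounds for independent percolation on general trees.
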